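\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rk}[theorem]{Remark}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\LL{{\mathbb L}}
\def\Fp{{\mathbb F}_p}
\def\Qbar{{\overline{\mathbb Q}}}
\def\Kbar{{\overline K}}
\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\Lmin{L^{\mathrm{min}}_f}
\def\dR{{\mathrm{dR}}}
\def\Fr{{\mathrm{Fr}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
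\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fil}{Fil}

\begin{document}

\title[Deciding transcendence with one prime]{Deciding transcendence with one
prime: an effective Grothendieck--Katz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p$-curvatures of a linear differential operator are commonly used to guess
whether its solutions are algebraic. We show when this guess is a proof. To an
operator over $\Q(z)$ whose local solutions are Puiseux series, we attach an
explicit cofinite set of good primes. If all solutions are algebraic, then the
$p$-curvature vanishes at every good prime. Conversely, for the Picard--Fuchs
operator of any smooth projective family, vanishing at a single good prime forces
all solutions to be algebraic. For factors cut out by algebraic correspondences,
one prime in each Frobenius class of the trace field suffices. The good primes are
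read off from the operator: the family need not be known, and it may have bad
reduction at them. We also answer a question of Kauers, Koutschan and Verron on
transcendence certificates.
\end{abstract}

\subjclass[2020]{12H25, 34M15, 14F30, 68W30}

\maketitle

\section{Introduction}

\subsection{The $p$-curvature test and our contribution}\label{ssec:problem}
A power series $f\in\Q[[z]]$ is \emph{D-finite} if it is annihilated by an
operator
\begin{equation}\label{eq:L}
L=a_r(z)\partial_z^r+\dots+a_0(z),\qquad a_i\in\Z[z],\quad a_r\ne0,\quad r\geq1.
\end{equation}
Stanley~\cite{Stanley80} asked for a practical way of deciding whether such a
series is algebraic. Bostan, Salvy and Singer~\cite{BSS} proved that the question
is decidable. The series is algebraic exactly when its minimal-order
annihilator~$\Lmin$ has only algebraic solutions, and this can be checked, at a
prohibitive cost, by Singer's algorithm~\cite{Singer79}. They also gave a fast
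local test. It proves transcendence unless $\Lmin$ has a basis of Puiseux series
solutions at every point of~$\PP^1$. We call operators with this property
\emph{locally algebraic}. All the remaining difficulty lies in them.

In practice one then turns to prime numbers. The \emph{$p$-curvature of $L$
vanishes} if $L \bmod p$ is a right divisor of $\partial_z^p$ or, equivalently, if
it has $r$ solutions in $\Fp(z)$ that are independent over $\Fp(z^p)$. If all
solutions of $L$ are algebraic, this happens for almost all~$p$. The converse is
Grothendieck's conjecture, which Katz~\cite{Katz72} proved for Picard--Fuchs
operators. Because of the words ``almost all'', neither statement allows a
conclusion after finitely many primes have been tried. This leaves two problems.

\begin{enumerate}
\item[{\bf (T)}] Find primes at which a nonzero $p$-curvature proves that $L$ has
a transcendental solution (see~\cite[\S1]{KKV}).
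\item[{\bf (A)}] For $L$ coming from geometry, find finitely many primes at which
zero $p$-curvatures prove that all solutions are algebraic. This is the request
for an effective Grothendieck--Katz theorem made in~\cite[\S4.1]{BSS}.
\end{enumerate}

The same primes serve for both. A locally algebraic operator is Fuchsian and its
exponents are rational, so the following definition makes sense.

\begin{definition}\label{def:good}
Let $L$ as in~\eqref{eq:L} be locally algebraic. Let $P\in\Z[z]$ be the primitive
squarefree part of~$a_r$ (take $P=z$ if $a_r$ is constant), and let $d=\deg P$.
Let $N$ and $E$ be the least positive integers such that all exponents of $L$, at
the roots of $P$ and at infinity, lie in $\frac1N\Z\cap[-E,E]$. Put
\[
B=r^2Nd(d+1)(r+2E),\qquad
\Delta=\operatorname{lc}(a_r)\operatorname{disc}(P),
\]
where $\operatorname{lc}$ denotes the leading coefficient. A prime $p$ is
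\emph{good} for $L$ if $p>B$ and $p\nmid\Delta$.
\end{definition}

By Chebyshev's estimates, the least good prime is $O(B+\log|\Delta|)$, with an
absolute constant. Our answer to {\bf (T)} needs no geometric assumption.

\begin{theorem}\label{thm:T}
If all solutions of $L$ are algebraic, then the $p$-curvature of $L$ vanishes at
every good prime~$p$.
\end{theorem}

We call a Fuchsian operator a \emph{Picard--Fuchs operator} if its monodromy
representation is that of $H^n(X_z,\CC)$, for some $n$ and some smooth projective
family $X\to U$ over a dense open subset $U$ of $\PP^1_\Qbar$. Our main result is
the following.

\begin{theorem}\label{thm:A}
Let $L$ be a locally algebraic Picard--Fuchs operator, and let $p$ be any good
prime for~$L$. Then all solutions of $L$ are algebraic if and only if its
$p$-curvature vanishes.
\end{theorem}

This is a case of Theorem~\ref{thm:factors}, which treats the factors of
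Picard--Fuchs operators cut out by algebraic correspondences. These include all
factors arising from families of curves and, under the Hodge conjecture, all
factors whatsoever. One prime suffices when the traces of the monodromy are
rational. In general we use one prime for each conjugacy class in the Galois group
of a field containing the traces. Example~\ref{ex:five} shows that a single
arbitrary good prime is then not enough.

We do not prove Grothendieck's conjecture for arbitrary operators. Nor do we bound
the trace field of a factor in terms of~$L$; it is part of the data.

\subsection{Difficulties and method}
Some primes must be excluded. The series $(1+pz)^{1/p}$ is algebraic, but its
operator reduces to $\partial_z-1$, whose $p$-curvature is nonzero. In the other
direction, the substitutions $z\mapsto pz$ and $z\mapsto z^p$ kill the
$p$-curvature of a $p$-integral system that is regular at $0$ modulo~$p$, and they
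do not change the nature of its solutions.

Katz's proof works with a model of the family $X$ in characteristic~$p$, and
compares the $p$-curvature with the Kodaira--Spencer map. It thus discards the
primes of bad reduction of~$X$, and those where the integral structure given by
$L$ differs from the one given by de Rham cohomology. Neither set of primes is
determined by~$L$.

Our argument uses no integral model of~$X$. On an explicit cyclic cover
of~$\PP^1$, the operator $L$ becomes a connection without poles. Modulo a good
prime, the subsheaves of its underlying bundle have degree at most~$B$
(\S\ref{ssec:model}). If the $p$-curvature vanishes, the connection is the
Frobenius pull-back of another one, at the level of lattices
(\S\ref{ssec:descent}). As Frobenius multiplies degrees by $p>B$, this second
connection has no subbundle of positive degree. We use $p$-adic Hodge theory to
identify it with a Galois conjugate of the first, even when $X$ has bad reduction
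(\S\ref{ssec:frob}). Its Hodge bundles then have degree zero, so its monodromy is
unitary (\S\ref{ssec:end}). For technical convenience, these steps are carried out
on a bundle of endomorphisms.

\subsection{Earlier work}
We refer to~\cite{BoCaRo24} for a survey of Grothendieck's conjecture.
Katz~\cite{Katz72} treated Gauss--Manin connections and their factors under finite
groups of automorphisms. Andr\'e~\cite{Andre04} extended this to more general
factors, under a motivic hypothesis, and alluded to the possibility of effective
statements. Further classes of equations are treated by Esnault and
Groechenig~\cite{EsGr20,EsGr26} and by Lam and Litt~\cite{LaLi25,LaLi26}. The
hypotheses of these theorems involve infinitely many primes. The strategy of
deducing finiteness from integrality and unitarity, which we follow, is Katz's.
For hypergeometric operators, the role of the Galois conjugates is visible in the
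interlacing criterion of Beukers and Heckman~\cite{BeHe89}.

The closest effective result is due to F\"urnsinn and Pannier~\cite{FuPa}, who
solve both {\bf (T)} and {\bf (A)} for operators of order one. In that order the
only obstruction to algebraicity is local, and their work is to detect it modulo
primes. Our results are complementary: the local obstruction is left to the test
of~\cite{BSS}, and the primes detect the global one, in any order.

Several tools are borrowed. Frobenius antecedents go back to Christol and
Dwork~\cite{ChDw94}, and Lemma~\ref{lem:descent} is a special case of Berthelot's
Frobenius descent~\cite{Berthelot00}. The relation between zero $p$-curvature and
stability is familiar from the theory of dormant opers~\cite{JoPa15}. The way we
eliminate wild inertia is that of Serre and Tate~\cite{SeTa68}. The deepest input
is the pointwise criterion for semistable local systems of Guo and
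Yang~\cite{GuYa}; rigidity properties of such local systems are also studied by
Diao and Yao~\cite{DiYa}.

\section{Solving problem {\bf (T)}}\label{sec:T}

In this section and the next, $L$ is locally algebraic and $p$ is a good prime. We
put $m=Nd$. Since $B\geq 6r^2$ and $B\geq2mE$, we have
\begin{equation}\label{eq:large}
p>2r+1,\qquad p>r^2+1,\qquad p>2mE .
\end{equation}
Let $W$ be the ring of Witt vectors of $\overline{\mathbb F}_p$ and let
$K=W[1/p]$. A subscript $0$ on a scheme or a sheaf denotes its reduction to
$\overline{\mathbb F}_p$.

\subsection{A connection without poles}\label{ssec:model}
Let $S\subset\PP^1$ be the divisor formed by the roots of $P$ and~$\infty$. Let
$\pi\colon C\to\PP^1_{\Z_p}$ be the normalization in the extension $y^m=P(z)$. As
$p\nmid m\Delta$, the curve $C$ is smooth and projective over~$\Z_p$, with
geometrically connected fibers. The reduced preimage of $S$ in $C_W$ is a disjoint
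union of sections. The ramification index is $m$ above the roots of~$P$, where $y$
is a local parameter. It is $N$ above~$\infty$, where $1/y$ is a local parameter.

\begin{proposition}\label{prop:model}
There is a vector bundle $M$ on $C_W$, with a connection $\nabla$ without poles,
such that:
\begin{enumerate}
\item outside $\pi^{-1}(S)$, the pair $(M,\nabla)$ is the pull-back of the
companion system of~$L$;
\item every coherent subsheaf of $M_0$, or of $\End(M_0)$, has degree at most~$B$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Fuchs' criterion, $b_i=P^ia_{r-i}/a_r$ is a polynomial of degree at most
$i(d-1)$. Its coefficients are $p$-integral, because
$p\nmid\operatorname{lc}(a_r)$. Write the equation $L(u)=0$ as a system in the
coordinates $(P^iu^{(i)})_{0\le i<r}$ on the affine line, and in the coordinates
$(z^iu^{(i)})_{0\le i<r}$ near infinity. We obtain a connection over~$\Z_p$, with
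logarithmic poles along~$S$, on the bundle
\[
J=\bigoplus_{i=0}^{r-1}\cO\bigl(i(d-1)\bigr).
\]

Consider a section of $C_W$ above~$S$, with local parameter $t$ and ramification
index~$\nu$. Near it, $\pi^*J$ is given by a system $t\,dY/dt=R(t)Y$. The
eigenvalues of $R(0)$ are $\nu$ times the exponents of~$L$, so they are integers
in $[-\nu E,\nu E]$. By~\eqref{eq:large}, distinct integers in this interval
remain distinct modulo~$p$. Hence $W^r$ is the direct sum of the generalized
eigenspaces of~$R(0)$.

We can therefore perform the usual shearing transformations over~$W$. If the
largest eigenvalue is positive, multiply a basis of its generalized eigenspace
by~$t$. The pole remains logarithmic, that eigenvalue drops by one, and the others
are unchanged. If the smallest eigenvalue is negative, raise it in the same way
using~$t^{-1}$. After at most $\nu E$ steps of each kind, $R(0)$ is nilpotent.
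Since $N$ divides~$\nu$, all formal solutions in characteristic zero are Laurent
series in~$t$. This forces $R(0)=0$, so the pole has disappeared.

Doing this along every section gives a bundle $M$ that satisfies (1) and
\[
\pi^*\bigl(J(-ES)\bigr)\subset M\subset\pi^*\bigl(J(ES)\bigr).
\]
These inclusions are equalities outside $\pi^{-1}(S)$, so they and their duals
remain injective modulo~$p$. It follows that $M_0$ and $\End(M_0)$ embed into
direct sums of line bundles of degrees at most
\[
m\bigl((r-1)(d-1)+2E(d+1)\bigr)\le m(d+1)(r+2E)=B/r^2 .
\]
The determinant of a subsheaf of rank $k\geq1$ maps nontrivially to a tensor
product of $k$ of these line bundles. Its degree is thus at most $kB/r^2\le B$.
\end{proof}

The map $\pi$ is separable modulo~$p$. So the $p$-curvature of $L$ vanishes if and
only if that of $M_0$ does.

\subsection{The order of the monodromy group}

\begin{lemma}\label{lem:order}
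If the monodromy group $G$ of $M_\Kbar$ is finite, then its order is prime to~$p$.
\end{lemma}

\begin{proof}
The group $G$ has a faithful representation of degree $r<(p-1)/2$ in
characteristic zero. By a theorem of Feit and Thompson~\cite{FeTh61}, its Sylow
$p$-subgroup $G_p$ is then normal and abelian. The \'etale Galois cover of
$C_\Kbar$ with group $G/G_p$ has degree prime to~$p$. By Grothendieck's
specialization theorem~\cite[Exp.~X]{SGA1}, it comes from a finite \'etale Galois
cover $C'\to C_W$ with connected special fiber. On $C'_\Kbar$, the connection $M$
is a direct sum of rank one connections whose orders are powers of~$p$. Assume
that one of them, say~$\cL$, is nontrivial.

The group $\Gal(\Kbar/K)$ permutes the isotypic components, of which there are at
most~$r$. So the component of $\cL$ is defined over an extension $K'/K$ of degree
at most~$r$. Its horizontal endomorphisms form the full matrix algebra of its
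fiber at a $K$-point of~$C'$. Hence we may take $\cL$ to be a subconnection of
$M$ on~$C'_{K'}$.

The intersection of $\cL$ with the pull-back of $M$ to $C'_{\cO_{K'}}$ is a
reflexive sheaf of rank one on a regular scheme. It is therefore a line bundle,
and it is stable under~$\nabla$. Replacing it by a tensor power, we get a line
bundle with connection on~$C'_{\cO_{K'}}$, still denoted~$\cL$, whose generic
fiber has order exactly~$p$. A horizontal trivialization of $\cL^{\otimes p}$ on
the generic fiber extends, after multiplication by a scalar, to a horizontal
trivialization $s$ on the whole model.

If $\ell$ is a local generator of~$\cL_0$, then $\ell^{\otimes p}$ is horizontal.
So $s_0=g\,\ell^{\otimes p}$ with $dg=0$, and $g$ is a $p$-th power. The local
$p$-th roots of $s_0$ are unique, so they glue and trivialize~$\cL_0$. On the
other hand, the line bundle $\cL_{K'}$ is nontrivial, because a connection
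$d+\omega$ on the trivial bundle has finite order only when $\omega=0$.

We have found a point of order $p$ in the kernel of reduction of the Jacobian
of~$C'$ over~$K'$. But the ramification index of $K'$ is at most $r<p-1$, so the
logarithm is injective on that kernel. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:T}}
Let $C'\to C_W$ be the cover constructed above. By Lemma~\ref{lem:order}, its
group is~$G$ and it trivializes the connection~$M_K$. Thus $\Lambda=H^0(C',M)$ is
a free $W$-module of rank~$r$, all of whose elements are horizontal. The quotient
$\Lambda/p\Lambda$ embeds in $H^0(C'_0,M_0)$. Let $I'$ be the subsheaf that it
generates.

The sheaf $I'$ is stable under $G$ and~$\nabla$. It is therefore the pull-back of
a $\nabla$-stable subsheaf $I$ of $M_0$ on~$C_0$. We have $\deg I\ge0$, since $I'$
is globally generated, and $\deg I\le B<p$ by Proposition~\ref{prop:model}.
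Moreover, in characteristic~$p$ the degree of a bundle with a connection is
divisible by~$p$, by the residue theorem applied to its determinant. Hence
$\deg I=0$.

A globally generated bundle of degree zero is trivial. So the rank of $I'$ equals
$\dim H^0(C'_0,I')$, which is at least~$r$. Consequently $M_0$ is generically
spanned by horizontal sections on the \'etale cover~$C'_0$, and its $p$-curvature
vanishes. \qed

\section{Solving problem {\bf (A)}}\label{sec:A}

\subsection{Motivic operators}
We view $\Qbar$ as a subfield of~$\CC$, and we write $\rho$ for the monodromy
representation of~$L$. Given a smooth projective family $X\to U$ as
in~\S\ref{ssec:problem}, let $H$ be the local system with fibers $H^n(X_z,\Q)$. We
use the following results of Deligne~\cite[\S\S4.1--4.2]{Deligne71}. The local
system $H$ is semisimple. Its algebra of global endomorphisms is a constant Hodge
substructure of $\End(H)$, and the center $Z$ of this algebra has type $(0,0)$.
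Finally, the determinant of any direct factor of $H\otimes\CC$ has finite order.

\begin{definition}\label{def:motivic}
The operator $L$ is \emph{motivic} if $\rho$ is semisimple and there exist $X$,
$n$ and an idempotent endomorphism $e$ of $H\otimes\Qbar$ such that:
\begin{enumerate}
\item $e$ is a $\Qbar$-linear combination of endomorphisms induced by algebraic
correspondences on $X\times_UX$;
\item $\rho$ and the image of $e$ have the same irreducible constituents,
regardless of multiplicities.
\end{enumerate}
\end{definition}

Picard--Fuchs operators are motivic, with $e=1$. So are their isotypic components
under a finite group acting on $X$ over~$U$. For an arbitrary factor of a
Picard--Fuchs operator, condition~(2) is satisfied by an idempotent of
$Z\otimes\Qbar$. Since $Z$ consists of Hodge classes, condition~(1) then follows
from the Hodge conjecture. When $n=1$ it holds unconditionally: we may take $X$ to
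be an abelian scheme, and $Z$ is then spanned by endomorphisms
of~$X$~\cite[\S4.4]{Deligne71}.

If $L$ is motivic, then $\rho$ is defined over a number field. For
$\tau\in\Gal(\Qbar/\Q)$, we denote by $\rho^\tau$ the representation obtained by
applying $\tau$ to the matrices of~$\rho$. Up to isomorphism, it depends only on
the action of $\tau$ on the traces.

\begin{theorem}\label{thm:factors}
Let $L$ be locally algebraic and motivic. Let $F$ be a Galois number field
containing the traces of~$\rho$.
\begin{enumerate}
\item Let $p$ be a good prime, unramified in~$F$, and let $\phi\in\Gal(F/\Q)$ be
a Frobenius element above~$p$. If the $p$-curvature of $L$ vanishes, then
$\rho^{\phi^{-1}}$ is unitary.
\item Let $\cP$ be a set of good primes, unramified in~$F$, whose Frobenius
classes cover $\Gal(F/\Q)$. Then all solutions of $L$ are algebraic if and only if
its $p$-curvature vanishes for every $p\in\cP$.
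\end{enumerate}
\end{theorem}

Theorem~\ref{thm:A} is the case $e=1$, $F=\Q$ of part~(2).

The rank of the image of $e$ is not bounded in terms of~$L$, so we work with a
smaller object. Shrink $U$ so that it avoids~$S$. Let $A\subset\End(H)$ be the
commutant of the global endomorphisms of~$H$. Then $A\otimes\Qbar$ is the direct
sum of the $\End(V)$, where $V$ runs through the distinct irreducible constituents
of $H\otimes\Qbar$. Let $c\in Z\otimes\Qbar$ be the idempotent that selects those
$V$ which occur in~$\rho$. An automorphism that fixes $F$ permutes these~$V$, so
$c\in Z\otimes F$. Letting $\tau$ act on the coefficients of $c$ and~$e$,
multiplication by $e^\tau$ gives an isomorphism
\begin{equation}\label{eq:Atau}
A_\tau\coloneqq(A\otimes\Qbar)\,c^\tau\ \xrightarrow{\ \sim\ }\
(A\otimes\Qbar)\,e^\tau .
\end{equation}
The local system $A_\tau$ is the direct sum of the $\End(V)$ over the distinct
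constituents $V$ of~$\rho^\tau$. Its rank is at most~$r^2$.

Let $H_\dR$ be the Gauss--Manin connection of $X$ in degree~$n$, and let
$A_\dR\subset\End(H_\dR)$ be the commutant of its horizontal endomorphisms. The
connection $A_\dR\,e^\tau$ is defined over~$\Qbar$, has regular singularities, and
has monodromy~$A_\tau$. On the curve $y^m=P(z)$, the local monodromies of~$\rho$,
hence those of~$\rho^\tau$, are trivial. So the pull-back of $A_\dR\,e^\tau$
extends uniquely to a connection $\cA_\tau$ without poles on the smooth projective
model of this curve over~$\Qbar$.

\subsection{Descent along Frobenius}\label{ssec:descent}
Let $\Fr$ be the absolute Frobenius of~$C_0$. An isocrystal $\cE$ on $C_0$ is
realized as a vector bundle with connection on~$C_K$. Locally on the $p$-adic
completion $\widehat C_W$, it has a $\nabla$-stable lattice. The isocrystal
$\Fr^*\cE$ is locally $\varphi^*\cE$, where $\varphi$ is a lift of~$\Fr$. If $t$
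is an \'etale coordinate, the pull-backs by two lifts are glued by the Taylor
series
\begin{equation}\label{eq:taylor}
\varphi'^*\cE\longrightarrow\varphi^*\cE,\qquad
1\otimes x\longmapsto\sum_{j\ge0}\frac{(\varphi'(t)-\varphi(t))^j}{j!}
\otimes\nabla_{d/dt}^j\,x .
\end{equation}

\begin{lemma}\label{lem:descent}
Let $\cE$ be an isocrystal on~$C_0$. Assume that $\Fr^*\cE\simeq\cN_K$, where
$\cN$ is a vector bundle with connection on $C_W$ whose reduction has zero
$p$-curvature. Then $\cE$ extends to a vector bundle $\cN'$ on $C_W$ such that
$\Fr^*\cN'_0\simeq\cN_0$.
\end{lemma}

\begin{proof}
We first work on an affine open subset $\operatorname{Spf}R$ of~$\widehat C_W$
with an invertible \'etale coordinate~$t$. Let $\varphi$ be the lift of Frobenius
with $\varphi(t)=t^p$. Then $R$ is free over $\varphi(R)$ with basis
$1,t,\dots,t^{p-1}$, so
\[
\cN[1/p]=\varphi^*\cE=\bigoplus_{i=0}^{p-1}t^i\otimes\cE .
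\]
The operator $\theta=\nabla_{t\,d/dt}$ sends $t^i\otimes x$ to
$t^i\otimes(i+p\theta)x$.

The hypothesis says that $\theta^p\equiv\theta\pmod p$ on~$\cN$. Hence the
operators $\theta^{p^j}$ converge to an operator $\epsilon$ that preserves~$\cN$.
As $\cE$ has a $\theta$-stable lattice, $\epsilon$ acts on $t^i\otimes\cE$ as the
Teichm\"uller representative of~$i$. The projections onto the $p$ summands are
polynomials in $\epsilon$ with coefficients in~$\Z_p$, so they preserve~$\cN$.
Since $t$ is a unit, we get
\[
\cN=\varphi^*\cN',\qquad\text{where}\quad
\cN'=\{x\in\cE:\ 1\otimes x\in\cN\}.
\]
By faithful flatness of~$\varphi$, the $R$-module $\cN'$ is finite projective.

The operator $p\theta$ preserves $\cN'$ and satisfies
$p\theta\equiv(p\theta)^{p^j}\pmod p$ on it, for every~$j$. The right-hand side
tends to zero. Thus $p\theta\,\cN'\subset p\,\cN'$, that is, $\cN'$ is
$\nabla$-stable.

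For any other lift $\varphi'$, we have $\varphi'(t)\equiv\varphi(t)\pmod p$. As
$p>2$, the series~\eqref{eq:taylor} then maps $\varphi'^*\cN'$ onto
$\varphi^*\cN'$, and it is the identity modulo~$p$. So $\cN'$ does not depend on
the coordinate, and the local isomorphisms $\Fr^*\cN'_0\simeq\cN_0$ are
compatible. The lattices $\cN'$ glue on $\widehat C_W$, and the resulting bundle
is algebraic by Grothendieck's existence theorem.
\end{proof}

\subsection{A Frobenius structure at every good prime}\label{ssec:frob}
Let $k$ be a finite extension of~$\Q_p$. We need three results from $p$-adic Hodge
theory.

\begin{enumerate}
\item[(H1)] On a smooth geometrically connected curve over~$k$, an \'etale
$\Q_p$-local system is de Rham as soon as it is so at one closed point. There is
an exact tensor functor $D_\dR$, compatible with pull-backs, from de Rham local
systems to algebraic connections with regular
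singularities~\cite{LiZh17,DLLZ23}. The $p$-adic cohomology of a smooth projective
family is de Rham, and $D_\dR$ takes it to the Gauss--Manin
connection~\cite{Scholze13,DLLZ23}, compatibly with algebraic
correspondences~\cite{LLZ23,BeSt25}.

\item[(H2)] Let $\LL$ be a de Rham local system on~$C_k$. After enlarging~$k$,
there is a tower $Y_l\to\dots\to Y_1\to\widehat C_{\cO_k}$ of nonempty smooth
formal $\cO_k$-schemes such that $\LL$ is semistable at all classical points
of~$Y_l$. Here $Y_1\to\widehat C_{\cO_k}$ is \'etale, and the other maps are
finite, and Galois of degree $p$ on generic fibers. See~\cite[\S1.4]{GuYa}; this
combines the monodromy theorem of Morita and Ohkubo~\cite{Morita14,Ohkubo13} with
the purity theorem of~\cite{DLMS}.

\item[(H3)] Assume that $\LL$ is semistable at every closed point of $C_k$ that
specializes into a given dense open subset of the special fiber. Then $\LL$ is
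semistable on all of~$C_k$. To such a local system one attaches functorially an
isocrystal with Frobenius structure on the special fiber, whose realization on
$C_k$ is $D_\dR(\LL)$~\cite[Thm.~1.1, Rem.~1.2, Thm.~1.10]{GuYa}.
\end{enumerate}

Fix an embedding $\iota\colon\Qbar\to\Qbar_p\subset\Kbar$, and use it to view the
$\cA_\tau$ as connections on~$C_\Kbar$. Let $\sigma\in\Gal(\Qbar_p/\Q_p)$ be a lift
of $x\mapsto x^p$, and let $\phi=\iota^{-1}\sigma\iota\in\Gal(\Qbar/\Q)$. Every
Frobenius element of $\Gal(F/\Q)$ above $p$ is the restriction of such a~$\phi$.

\begin{proposition}\label{prop:frob}
If the good prime $p$ is unramified in~$F$, then there is an isocrystal $\cE$ on
$C_0$ such that
\[
\cE_\Kbar\simeq\cA_{\phi^{-1}}\qquad\text{and}\qquad
(\Fr^*\cE)_\Kbar\simeq\cA_{1}.
\]
\end{proposition}

\begin{proof}
\emph{The local system.} The closure $F_v$ of $\iota(F)$ is unramified
over~$\Q_p$. Let $H_p$ and $A_p$ be the \'etale local systems corresponding to
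$H\otimes\Q_p$ and $A\otimes\Q_p$. Choose $k\supset F_v$ so that $X$ and the
correspondences occurring in $e$ are defined over~$k$. The algebra $Z\otimes\Q_p$
has finitely many automorphisms, so we may also assume that $\Gal(\Qbar_p/k)$ acts
trivially on it. Then
\[
\LL=(A_p\otimes_{\Q_p}F_v)\,\iota(c)
\]
is an $F_v$-local system on~$U_k$, of rank $s\le r^2$. Its pull-back by $\pi$ has
trivial geometric local monodromies, so it extends to a local system on~$C_k$,
still denoted~$\LL$. It is de Rham by~(H1).

\smallskip
\emph{Its de Rham realization.} Let $R\subset\End(H_p)$ be the geometrically
constant part. Then $D_\dR(R)$ is a trivial subconnection of $\End(H_\dR)$. Its
rank is the dimension of the algebra of global endomorphisms of~$H$. By the
complex Riemann--Hilbert correspondence, it is therefore spanned by all the
horizontal endomorphisms of~$H_\dR$. Now $A_p$ is the kernel of the commutator map
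$\End(H_p)\to\Hom(R,\End(H_p))$. Hence $D_\dR(A_p)=A_\dR$.

Let $F'/F_v$ be a finite extension containing the coefficients of~$\iota(e)$.
By~\eqref{eq:Atau}, over $U_k$ we have
$\LL\otimes_{F_v}F'\simeq(A_p\otimes_{\Q_p}F')\,\iota(e)$. Apply $D_\dR$, and
then extend scalars along the map $k\otimes_{\Q_p}F'\to\Qbar_p$ given by
$a\otimes b\mapsto a\,\sigma^j(b)$. As $\sigma^j\iota=\iota\phi^j$, we find that
\begin{equation}\label{eq:components}
\text{the summand of $D_\dR(\LL)_{\Qbar_p}$ on which $F_v$ acts through $\sigma^j$
is $\cA_{\phi^j}$.}
\end{equation}
This holds at first above~$U$, and then on the whole curve, since neither side has
poles.

\smallskip
\emph{Semistability.} Enlarge $k$ and choose a tower as in~(H2). Let $x$ be a
closed point of $C_k$ that specializes into the image of~$Y_1$, a dense open
subset of the special fiber. The point $x$ lifts to $Y_1$ over an unramified
extension of its residue field. It lifts to $Y_l$ over a further extension whose
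degree is a power of~$p$. The inertia group at $x$ thus acts on Fontaine's module
$D_{\mathrm{pst}}(\LL_x)$ through a $p$-group.

This module is free of rank $s$ over $F_v\otimes_{\Q_p}\Q_p^{\mathrm{ur}}$, which
is a product of copies of~$\Q_p^{\mathrm{ur}}$, and inertia acts linearly on it.
The $p$-th cyclotomic polynomial is irreducible over~$\Q_p^{\mathrm{ur}}$, and
$s<p-1$ by~\eqref{eq:large}. So $\GL_s(\Q_p^{\mathrm{ur}})$ has no element of
order~$p$. Hence inertia acts trivially, which means that $\LL_x$ is semistable.

\smallskip
\emph{Conclusion.} By~(H3), after extending the residue field to
$\overline{\mathbb F}_p$, we obtain an isocrystal on $C_0$ with a Frobenius
structure and a compatible action of~$F_v$. Since $F_v\subset K$, it splits into
summands $\cE^{(j)}$, indexed by $j$ modulo $[F_v:\Q_p]$, on which $F_v$ acts
through~$\sigma^j$. Frobenius pull-back is $\sigma$-semilinear, so
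$\Fr^*\cE^{(j)}\simeq\cE^{(j+1)}$. By~\eqref{eq:components}, we can take
$\cE=\cE^{(-1)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:factors}}\label{ssec:end}
(1) Consider the commutant of the horizontal endomorphisms of the companion system
of~$L$. It is a connection over~$\Q(z)$. Since $\rho$ is semisimple, its monodromy
is~$A_1$. Let $\cN$ be the saturated subsheaf of $\End(M)$ defined by its
pull-back. This is a reflexive sheaf on a regular surface, hence a vector bundle.
It is $\nabla$-stable, and $\cN_\Kbar\simeq\cA_1$. Its reduction $\cN_0$ embeds in
$\End(M_0)$. So $\cN_0$ has zero $p$-curvature, and its subsheaves have degree at
most~$B$.

Let $\cE$ be given by Proposition~\ref{prop:frob}. The connections $\Fr^*\cE$ and
$\cN_K$ become isomorphic over~$\Kbar$. They are already isomorphic over~$K$,
because invertibility is a Zariski open condition on the $K$-vector space of
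horizontal morphisms. Lemma~\ref{lem:descent} thus provides an extension $\cN'$ of
$\cE$ with $\Fr^*\cN'_0\simeq\cN_0$.

Put $\tau=\phi^{-1}$. Suppose that $\cA_\tau\simeq\cE_\Kbar$ has a subbundle of
degree $\delta>0$. It is defined over a finite extension of~$K$. Saturating it in
the corresponding base change of $\cN'$ and reducing, we get a subsheaf of
$\cN'_0$ of degree~$\delta$. Its pull-back by $\Fr$ is a subsheaf of $\cN_0$ of
degree $p\delta>B$, which is impossible. Therefore $\cA_\tau$ has no subbundle of
positive degree. The same is true over~$\CC$, since the Harder--Narasimhan
filtration commutes with extension of the base field.

The local system $A$ is a sub-variation of Hodge structure of $\End(H)$. The sum
of all the $A_{\tau'}$, for $\tau'\in\Gal(\Qbar/\Q)$, is cut out in it by an
idempotent of~$Z$. So this sum is a polarizable variation defined over~$\Z$. Its
local monodromies on the curve $y^m=P(z)$ are trivial, so it extends to the
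compact curve~\cite{Griffiths70}. As $c^\tau$ has type $(0,0)$, the connection
$\cA_\tau$ underlies a direct summand of this extension as a polarized complex
variation.

By Griffiths' curvature formula~\cite{Griffiths70,Peters84}, the degree of each
Hodge subbundle $\Fil^j\cA_\tau$ is a positive multiple of the squared $L^2$-norm
of the map
\[
\Fil^j\cA_\tau\longrightarrow(\cA_\tau/\Fil^j\cA_\tau)\otimes\Omega^1
\]
induced by~$\nabla$. All these maps must therefore vanish. The Hodge decomposition
and the Hodge metric are then flat. Since $\pi$ has finite degree, the monodromy
of $A_\tau$ on $U$ is bounded.

Thus, for each constituent $V$ of~$\rho^\tau$, the monodromy of $\End(V)$ is
bounded. As $\det V$ has finite order, the monodromy of $V$ is bounded too. Hence
$\rho^\tau$ is unitary.

\smallskip
(2) One implication is Theorem~\ref{thm:T}. For the other, part~(1) shows that
every $\rho^\tau$ is unitary. The isotypic components of $H\otimes\Qbar$ that
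occur in some $\rho^\tau$ add up to a local system defined over~$\Q$. Its
monodromy group is bounded and preserves a lattice, so it is finite. The
representation $\rho$ factors through this group. Finally, the solutions of a
Fuchsian operator with finite monodromy are algebraic. \qed

\section{An algorithm for Stanley's problem}\label{sec:algo}

Combining these results with the reduction of~\cite{BSS} gives
Algorithm~\ref{algo:main}.

\begin{algorithm}[ht]
\caption{Transcendence by $p$-curvatures}\label{algo:main}
\begin{algorithmic}[1]
\Require An operator $L$ and initial terms that determine a nonzero solution
$f\in\Q[[z]]$; a Galois number field~$F$.
\Ensure \textsf{T} (transcendental) or \textsf{A} (algebraic).
\State Compute $\Lmin$ by minimization~\cite{BoRiSa24} and clear denominators
\If{$\Lmin$ is not locally algebraic} \Return \textsf{T}
\Comment{local test of~\cite{BSS}}
\EndIf
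\State Compute $B$ and $\Delta$ for $\Lmin$
\For{each conjugacy class of $\Gal(F/\Q)$}
\State Find a good prime $p$, unramified in $F$, with this Frobenius class
\If{$\Lmin \bmod p$ is not a right divisor of $\partial_z^p$} \Return \textsf{T}
\EndIf
\EndFor
\State \Return \textsf{A}
\end{algorithmic}
\end{algorithm}

\begin{theorem}
Algorithm~\ref{algo:main} terminates. The answer \textup{\textsf{T}} is correct
for every D-finite series~$f$. The answer \textup{\textsf{A}} is correct whenever
$\Lmin$ is motivic and $F$ contains the traces of its monodromy.
\end{theorem}

\begin{proof}
The required primes exist by Chebotarev's theorem. By~\cite[\S2.1]{BSS}, the
series $f$ is algebraic if and only if all solutions of $\Lmin$ are, and in that
case $\Lmin$ is locally algebraic. It remains to apply Theorems~\ref{thm:T}
and~\ref{thm:factors}.
\end{proof}

When $F=\Q$, the loop consists of one Euclidean division modulo a prime of size
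$O(B+\log|\Delta|)$. Its cost is polynomial in $N$, $E$ and the bit size
of~$\Lmin$.

\begin{rk}
Theorem~\ref{thm:T} also gives a procedure that needs no information on the origin
of~$f$. After the local test, run through the good primes, and in parallel search
for an annihilating polynomial of $f$ by guessing and proving, as
in~\cite[\S4.2]{BSS}. Any answer is then unconditionally correct. Grothendieck's
conjecture for $\Lmin$ is needed only to ensure that an answer is reached.
\end{rk}

\section{Examples}

\subsection{The role of the trace field}

\begin{exa}\label{ex:five}
The series ${}_2F_1(\frac15,\frac35;\frac25;z)$ is annihilated by the irreducible
operator
\[
L_5=25z(1-z)\partial_z^2+(10-45z)\partial_z-3 .
\]
Its exponents are $\{0,\frac35\}$ at~$0$, $\{0,-\frac25\}$ at~$1$ and
$\{\frac15,\frac35\}$ at infinity. None of the three differences is an integer, so
$L_5$ is locally algebraic. By Euler's integral, it is a factor of the
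Picard--Fuchs operator of the curves $y^5=x^2(1-x)(1-zx)$. So it is motivic, with
traces in $\Q(\zeta_5)$. Here $B=480$, and all larger primes are good.

The parameter sets $\{\frac15,\frac35\}$ and $\{\frac25,1\}$ interlace, and their
multiples by $\pm2$ do not. By~\cite[\S4]{BeHe89}, the monodromy of $L_5$ is
unitary, while its conjugates under $\zeta_5\mapsto\zeta_5^{\pm2}$ are not. In
particular it is infinite. By Theorem~\ref{thm:factors}, the $p$-curvature is
nonzero at every good prime $p\equiv\pm2\pmod5$, starting with $p=487$.

On the other hand, let $p=5k+1$, for instance $p=491$. Then $L_5 \bmod p$ has the
two polynomial solutions
\[
{}_2F_1(-k,-3k;-2k;z),\qquad z^{2k+1}\,{}_2F_1(k+1,1-k;2k+2;z).
\]
Their valuations differ modulo~$p$, so the $p$-curvature vanishes. Thus
Theorem~\ref{thm:A} does not extend to factors without taking the trace field into
account.
\end{exa}

\subsection{Pseudoconstants}
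Kauers, Koutschan and Verron~\cite{KKV} introduced another transcendence
certificate for a locally algebraic operator~$L$. A \emph{pseudoconstant} is an
operator $Q$ such that $Q(u)$ has only nonnegative exponents at every point
of~$\PP^1$, for every solution $u$ of~$L$, and such that some $Q(u)$ is
nonconstant. They asked whether an operator with a transcendental solution always
has a symmetric power that admits a pseudoconstant~\cite[Question~20]{KKV}. The
question is recalled as open in~\cite[\S1.8]{BSS}. The answer is negative.

\begin{proposition}
If a locally algebraic operator has unitary monodromy, then none of its symmetric
powers admits a pseudoconstant. This applies to~$L_5$, although $L_5$ has
transcendental solutions.
\end{proposition}

\begin{proof}
The solution space of a symmetric power of the operator is a quotient of a
symmetric power of a unitary representation. It therefore carries an invariant
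positive definite Hermitian form. Let $u_1,\dots,u_n$ be an orthonormal basis, and
let $Q$ be such that the $Q(u_i)$ have only nonnegative exponents everywhere. The
function $h=\sum_i|Q(u_i)|^2$ is single-valued, subharmonic and bounded on the
complement of a finite subset of~$\CC$. So it is constant. Its Laplacian is
$4\sum_i|Q(u_i)'|^2$, hence every $Q(u_i)$ is constant.
\end{proof}

Pseudoconstants are thus blind to a failure of unitarity that occurs only for a
Galois conjugate of the monodromy. By Theorem~\ref{thm:factors}, for motivic
operators the $p$-curvatures detect every such failure.

\begin{thebibliography}{99}

\bibitem{Andre04}
Y.~Andr\'e, Sur la conjecture des $p$-courbures de Grothendieck--Katz et un
probl\`eme de Dwork, in \emph{Geometric aspects of Dwork theory}, de Gruyter,
2004, 55--112.

\bibitem{Berthelot00}
P.~Berthelot, $\mathcal D$-modules arithm\'etiques II. Descente par Frobenius,
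\emph{M\'em. Soc. Math. Fr.} 81 (2000).

\bibitem{BeSt25}
L.~A. Betts and J.~Stix, Galois sections and $p$-adic period mappings,
\emph{Ann. of Math.} 201 (2025).

\bibitem{BeHe89}
F.~Beukers and G.~Heckman, Monodromy for the hypergeometric function
${}_nF_{n-1}$, \emph{Invent. Math.} 95 (1989), 325--354.

\bibitem{BoCaRo24}
A.~Bostan, X.~Caruso and J.~Roques, Algebraic solutions of linear differential
equations: an arithmetic approach, \emph{Bull. Amer. Math. Soc.} 61 (2024).

\bibitem{BoRiSa24}
A.~Bostan, T.~Rivoal and B.~Salvy, Minimization of differential equations and
algebraic values of $E$-functions, \emph{Math. Comp.} 93 (2024).

\bibitem{BSS}
A.~Bostan, B.~Salvy and M.~F. Singer, On deciding transcendence of power series,
arXiv preprint, April 2025.

\bibitem{ChDw94}
G.~Christol and B.~Dwork, Modules diff\'erentiels sur des couronnes,
\emph{Ann. Inst. Fourier} 44 (1994), 663--701.

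\bibitem{Deligne71}
P.~Deligne, Th\'eorie de Hodge II, \emph{Publ. Math. IH\'ES} 40 (1971), 5--57.

\bibitem{DLLZ23}
H.~Diao, K.-W. Lan, R.~Liu and X.~Zhu, Logarithmic Riemann--Hilbert
correspondences for rigid varieties, \emph{J. Amer. Math. Soc.} 36 (2023).

\bibitem{DiYa}
H.~Diao and Z.~Yao, Monodromy and rigidity of crystalline local systems,
arXiv:2509.19813.

\bibitem{DLMS}
H.~Du, T.~Liu, Y.~S. Moon and K.~Shimizu, Log prismatic $F$-crystals and purity,
arXiv:2404.19603.

\bibitem{EsGr20}
H.~Esnault and M.~Groechenig, Rigid connections and $F$-isocrystals,
\emph{Acta Math.} 225 (2020), 103--158.

\bibitem{EsGr26}
H.~Esnault and M.~Groechenig, The Grothendieck--Katz conjecture for privileged
local systems, arXiv:2606.16873.

\bibitem{FeTh61}
W.~Feit and J.~G. Thompson, Groups which have a faithful representation of degree
less than $(p-1)/2$, \emph{Pacific J. Math.} 11 (1961), 1257--1262.

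\bibitem{FuPa}
F.~F\"urnsinn and L.~Pannier, An effective version of Kronecker's theorem on the
splitting of polynomials and the $p$-curvature conjecture for order one
differential equations, arXiv:2510.00892.

\bibitem{Griffiths70}
P.~A. Griffiths, Periods of integrals on algebraic manifolds III,
\emph{Publ. Math. IH\'ES} 38 (1970), 125--180.

\bibitem{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA~1)},
Lecture Notes in Math. 224, Springer, 1971.

\bibitem{GuYa}
H.~Guo and Z.~Yang, Pointwise criteria of $p$-adic local systems,
arXiv:2409.19742.

\bibitem{JoPa15}
K.~Joshi and C.~Pauly, Hitchin--Mochizuki morphism, opers and
Frobenius-destabilized vector bundles over curves, \emph{Adv. Math.} 274 (2015),
39--75.

\bibitem{Katz72}
N.~M. Katz, Algebraic solutions of differential equations ($p$-curvature and the
Hodge filtration), \emph{Invent. Math.} 18 (1972), 1--118.

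\bibitem{KKV}
M.~Kauers, C.~Koutschan and T.~Verron, Transcendence certificates for D-finite
functions, in \emph{Proc. ISSAC 2023}, ACM; arXiv:2302.06396.

\bibitem{LaLi25}
Y.~H.~J. Lam and D.~Litt, Algebraicity and integrality of solutions to
differential equations, arXiv:2501.13175.

\bibitem{LaLi26}
Y.~H.~J. Lam and D.~Litt, $p$-curvature and non-abelian cohomology,
arXiv:2601.07933.

\bibitem{LLZ23}
K.-W. Lan, R.~Liu and X.~Zhu, De Rham comparison and Poincar\'e duality for rigid
varieties, \emph{Peking Math. J.} 6 (2023).

\bibitem{LiZh17}
R.~Liu and X.~Zhu, Rigidity and a Riemann--Hilbert correspondence for $p$-adic
local systems, \emph{Invent. Math.} 207 (2017), 291--343.

\bibitem{Morita14}
K.~Morita, Crystalline and semi-stable representations in the imperfect residue
field case, \emph{Asian J. Math.} 18 (2014).

\bibitem{Ohkubo13}
S.~Ohkubo, The $p$-adic monodromy theorem in the imperfect residue field case,
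\emph{Algebra Number Theory} 7 (2013).

\bibitem{Peters84}
C.~A.~M. Peters, A criterion for flatness of Hodge bundles over curves and
geometric applications, \emph{Math. Ann.} 268 (1984), 1--19.

\bibitem{Scholze13}
P.~Scholze, $p$-adic Hodge theory for rigid-analytic varieties,
\emph{Forum Math. Pi} 1 (2013), e1.

\bibitem{SeTa68}
J.-P. Serre and J.~Tate, Good reduction of abelian varieties,
\emph{Ann. of Math.} 88 (1968), 492--517.

\bibitem{Singer79}
M.~F. Singer, Algebraic solutions of $n$th order linear differential equations,
in \emph{Proc. Queen's Number Theory Conference 1979}, Queen's Papers in Pure and
Appl. Math. 54, 1980, 379--420.

\bibitem{Stanley80}
R.~P. Stanley, Differentiably finite power series, \emph{European J. Combin.} 1
(1980), 175--188.

\end{thebibliography}

\end{document}
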